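\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.05in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
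\newcommand{\sM}{\mathsf{M}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\kin}{\mathrm{kin}}
\newcommand{\hz}{\widehat z}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mdiv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rep}{Re}
\DeclareMathOperator{\Imp}{Im}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[The $Q$-tensor model with a rigid body in critical spaces]{The general $Q$-tensor model with a rigid body: maximal $L^p$-$L^q$-regularity and critical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rigid body moving in a nematic liquid crystal is considered, where the liquid crystal obeys the Beris-Edwards model with an arbitrary tumbling parameter. The linearization at any Lipschitz order parameter is shown to have maximal $L^p$-$L^q$-regularity for all $p,q\in(1,\infty)$. This answers a question of Brandt, Hieber and Roy. The nonlinear problem is then proved to be locally strongly well-posed for large data in the scaling-critical spaces $B^{3/q-1}_{qp}\times(B^{3/q}_{qp}\cap L^\infty)$, for every $q\in(1,\infty)$. In particular, data in $L^3\times(W^{1,3}\cap L^\infty)$ are allowed. Solutions that start near any local minimizer of the free energy, in the critical norm, are global and converge to an equilibrium.
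\end{abstract}

\maketitle

\section{Introduction}

The Beris-Edwards model \cite{BE} describes a nematic liquid crystal by a velocity $u$ and a symmetric, traceless matrix $Q$. A parameter $\xi\in\R$ weighs the tumbling of the molecules against their alignment with the flow. A colloidal particle in such a fluid can be modeled as a rigid body that obeys Newton's laws. The result is a quasilinear system of mixed order on a moving domain, stated in \eqref{eq:sys} below.

Brandt, Hieber and Roy \cite{BHR} proved that this system is locally strongly well-posed for
\[
(u_0,Q_0)\in B^{2-2/p}_{2p}\times B^{3-2/p}_{2p},\qquad p>4.
\]
Thus $u_0$ needs more than $3/2$ derivatives in $L^2$. They also obtained global solutions for data that are small in this space, when the isotropic state $Q=0$ is stable. Their work rests on the $L^2$-theory of Hieber, Hussein and Wrona \cite{HHW} for a fixed domain, whose linear part was extended to $q$ near $2$ by Agresti and Hussein \cite{AH}. Maximal regularity for general $q\in(1,\infty)$ is posed as an open problem in \cite{BHR}.

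We solve this problem in Theorem~\ref{thm:lin} and use the solution to improve both well-posedness results. The principal part of the system is invariant under $(u,Q)\mapsto(\lambda u(\lambda^2t,\lambda x),Q(\lambda^2t,\lambda x))$, so the critical smoothness of $u_0$ in $L^q$ is $3/q-1$. Theorem~\ref{thm:local} gives local well-posedness down to and including this index, for every $q\in(1,\infty)$ and for bounded $Q_0$. For $q=2$, the requirement drops from more than $3/2$ derivatives to $1/2$ derivative. Theorem~\ref{thm:global} gives global existence and convergence near every local minimizer of the free energy, with smallness in the critical norm only. This includes the uniaxial states of the nematic phase. Theorem~\ref{thm:large} shows that a solution of any size converges to an equilibrium if it stays bounded in a slightly subcritical norm and the body stays away from the wall. In both cases the position of the body converges as well.

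The results also hold without the body, and to our knowledge they are new in that case too. Maximal $L^p$-$L^q$-regularity for all $q$ was known for the linearization at $Q=0$ in the whole space \cite{SS,MS} and in the half-space \cite{BM}. That linearization only yields solutions for small data. On these two domains, large data in $H^1\times H^2$ were recently treated by Barbera, Georgiev, Murata and Shibata \cite{BGMS}. Convergence to equilibrium on the two-dimensional torus is due to Cavaterra, Rocca, Wu and Xu \cite{CRWX}. For a body in a liquid crystal, weak solutions were constructed in \cite{GRZ} for a simplified $Q$-tensor model. For the simplified Ericksen-Leslie model, see \cite{BBHR} for strong and \cite{BN} for weak solutions. The $L^p$-$L^q$-theory for a body in a Newtonian fluid can be found in \cite{GGH,MT}.

The proof has three parts. First, we use the cancellation of the coupling terms from \cite{HHW} in an $L^2$-space with a Muckenhoupt weight. If the weight is averaged over a length much larger than $|\lambda|^{-1/2}$, where $\lambda$ is the resolvent parameter, then the cancellation survives and the pressure contributes a small error. The passage from weighted estimates to $\cR$-bounds is Rubio de Francia's principle, used for the Stokes operator by Fr\"ohlich \cite{Fr}. The choice of the length is in the spirit of the Masuda-Stewart method, see \cite{AGH}. Other ways of extrapolating Stokes resolvent estimates from $L^2$ appear in \cite{Sh,To,Ha}.

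Second, a critical $Q_0$ need not be continuous, so the coefficients cannot be frozen at $t=0$. We linearize at the caloric extension of $Q_0$ and freeze the coefficients on long intervals in $\log t$. Caloric extensions are familiar from the theory of rough data \cite{KL,Wa}, and our use of time weights follows \cite{PSW}. Third, the long-time analysis uses the {\L}ojasiewicz-Simon inequality. The dissipation does not control the elastic force on the body, so we perturb the energy in the manner of Haraux and Jendoubi \cite{HJ}.

Section~\ref{sec:model} introduces the model and the function spaces, and Section~\ref{sec:energy} deals with the energy. The main results are stated in Section~\ref{sec:main}. After the change of variables in Section~\ref{sec:trafo}, the linear theory is developed in Section~\ref{sec:lin}. Sections~\ref{sec:local} and~\ref{sec:global} contain the proofs of the local and the global results.

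\section{The interaction problem and the function spaces}\label{sec:model}

Let $\cO\subset\R^3$ be a bounded $C^3$-domain. The body initially occupies the closure $\cS_0\subset\cO$ of a $C^3$-domain, and $\cF_0=\cO\setminus\cS_0$ is connected. It has mass $m>0$, a positive definite inertia matrix $J_0$ and its center of mass at the origin. At time $t$ it occupies $\cS(t)=h(t)+\bO(t)\cS_0$, where $\bO(t)\in\mathrm{SO}(3)$ and $\bO'\bO^\top x=\Omega\times x$. We set $\cF(t)=\cO\setminus\cS(t)$ and denote the outer normals of $\cF(t)$ and $\cF_0$ by $\nu$ and $n$.

Let $\bS^3_0$ be the space of symmetric, traceless matrices, and let $A:B=\sum A_{ij}B_{ij}$. For arbitrary $a,b,c,\xi\in\R$ and $Q,A\in\bS_0^3$, put
\begin{align*}
f_B(Q)&=\tfrac a2\tr Q^2-\tfrac b3\tr Q^3+\tfrac c4(\tr Q^2)^2,\\
S(Q)A&=QA-AQ-\xi(Q+\tfrac I3)A-\xi A(Q+\tfrac I3)+2\xi(Q+\tfrac I3)\tr(QA).
\end{align*}
Here $S(Q)\in\cL(\bS_0^3,\R^{3\times3})$ has the adjoint $S(Q)^*$, and $f_B'$ denotes the gradient of $f_B$ in $\bS_0^3$. With $(\nabla u)_{ij}=\del_ju_i$ and its symmetric part $\D(u)$, the molecular field and the stress are
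\[
H=\Delta Q^\cF-f_B'(Q^\cF),\qquad \Sigma=2\D(u)+S(Q^\cF)H-\nabla Q^\cF\odot\nabla Q^\cF,
\]
where $(\nabla Q\odot\nabla Q)_{ij}=\del_iQ:\del_jQ$. The problem studied in \cite{BHR} is
\begin{equation}\label{eq:sys}
\left\{\begin{aligned}
&\del_tu+u\cdot\nabla u=\mdiv(\Sigma-\pi^\cF I),\quad\mdiv u=0&&\text{in }\cF(t),\\
&\del_tQ^\cF+u\cdot\nabla Q^\cF+S(Q^\cF)^*\nabla u=H&&\text{in }\cF(t),\\
&mh''=-\textstyle\int_{\del\cS(t)}(\Sigma-\pi^\cF I)\nu,\\
&(\bO J_0\bO^\top\Omega)'=-\textstyle\int_{\del\cS(t)}(x-h)\times(\Sigma-\pi^\cF I)\nu,\\
&u=0\text{ on }\del\cO,\quad u=h'+\Omega\times(x-h)\text{ on }\del\cS(t),\quad\del_\nu Q^\cF=0&&\text{on }\del\cF(t).
\end{aligned}\right.
\end{equation}
Pressures are normalized to have mean zero.

\subsection*{Coordinates}
Positions near the initial one are described by $\zeta=(h,\vartheta)\in\R^6$, where $\bO=\exp(\vartheta\times\cdot)$. Fix $\chi\in C_c^\infty(\cO)$ with $\chi=1$ near $\cS_0$. For small $\zeta$, the map
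\[
X(\zeta,y)=y+\chi(y)(h+\bO y-y)
\]
is a diffeomorphism of $\cO$ that depends analytically on $\zeta$. With $J=\nabla_yX$ and $K=J/\det J$, we set
\[
v=K^{-1}u\circ X,\quad Q=Q^\cF\circ X,\quad\pi=\pi^\cF\circ X,\quad\kappa=(\ell,\omega)=(\bO^\top h',\bO^\top\Omega),\quad z=(v,Q,\kappa).
\]
Then $\zeta'=\Xi(\zeta)\kappa$ with a smooth matrix $\Xi$. Such a chart can be centered at any position of the body inside $\cO$. We write $R_\kappa(y)=\ell+\omega\times y$ and $\sM=\operatorname{diag}(mI,J_0)$. By cutting off a vector potential of $R_\kappa$, we fix a linear map $\kappa\mapsto L\kappa\in C_c^\infty(\cO)^3$ with $\mdiv L\kappa=0$ and $L\kappa=R_\kappa$ near $\cS_0$.

\subsection*{Ground spaces}
Function spaces are taken over $\cF_0$ unless stated otherwise. For $1<q<\infty$, let
\begin{align*}
Z^0_q&=\{z\in L^q\times W^{1,q}\times\R^6:\mdiv v=0,\ v\cdot n=0\text{ on }\del\cO,\ v\cdot n=R_\kappa\cdot n\text{ on }\del\cS_0\},\\
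Z^2_q&=\{z\in Z^0_q\cap(W^{2,q}\times W^{3,q}\times\R^6):v=L\kappa\text{ and }\del_nQ=0\text{ on }\del\cF_0\},
\end{align*}
with norms $|\cdot|_0$ and $|\cdot|_2$. For a matrix field $\sT$, define
\[
\cJ(\sT)\cdot\kappa=\int_{\del\cS_0}\sT n\cdot R_\kappa,\qquad\Div\sT=(\mdiv\sT,-\sM^{-1}\cJ(\sT)).
\]
Let $\bP$ be the Helmholtz projection and $\nabla\psi_\kappa=(I-\bP)L\kappa$. Given $(f,k)\in L^q\times\R^6$, we set $\cP(f,k)=(\bP f+\nabla\psi_\kappa,\kappa)$, where $\kappa$ solves the positive definite added mass system
\begin{equation}\label{eq:added}
\sM\kappa\cdot\tilde\kappa+\int\nabla\psi_\kappa\cdot\nabla\psi_{\tilde\kappa}=\sM k\cdot\tilde\kappa+\int f\cdot\nabla\psi_{\tilde\kappa}\qquad\text{for all }\tilde\kappa\in\R^6.
\end{equation}
Then $\cP$ is a bounded projection onto the $(v,\kappa)$-part of $Z_q^0$, and its kernel is $\{\Div(\pi I):\pi\in W^{1,q}\}$. It is symmetric for the pairing
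\[
\langle z,\tilde z\rangle=\int\bigl(v\cdot\tilde v+Q:\tilde Q+\nabla Q:\nabla\tilde Q\bigr)+\sM\kappa\cdot\tilde\kappa .
\]
Together with the solvability of the weak Neumann problem, this shows that $(Z_q^0)'=Z^0_{q'}$.

\subsection*{Spaces of initial data}
We define
\[
Z_q^{-2}=(Z^2_{q'})',\qquad Z^r_{qp}=(Z_q^{-2},Z_q^2)_{(r+2)/4,p}\quad(-2<r<2,\ 1\le p\le\infty).
\]
The norm of $Z^r_{qp}$ is $|\cdot|_{r,p}$, and we abbreviate $|\cdot|_1=|\cdot|_{1,1}$ and $|\cdot|_{-1}=|\cdot|_{-1,\infty}$. This is the interpolation-extrapolation scale of the operator $B$ with domain $Z^2_q$ that acts as $-\cP\Div2\D(v)$ on $(v,\kappa)$ and as $1-\Delta$ on $Q$. The operator $-B$ generates an analytic semigroup, see \cite{MT} or Theorem~\ref{thm:lin}. Moreover, $z\mapsto(v-L\kappa,Q,\kappa)$ identifies $Z_q^0$ and $Z_q^2$ with products of $\R^6$ and the usual spaces for the Stokes operator and the Neumann Laplacian. The following facts are therefore standard, see \cite{Am1,Am2,Tr}.
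\begin{enumerate}[(Z1)]
\item We have $Z^0_{q1}\subset Z_q^0\subset Z^0_{q\infty}$, and $(Z^{-r}_{q'p'})'=Z^r_{qp}$ for $p>1$. If $r=(1-\theta)r_0+\theta r_1$ with $r_0<r<r_1$, then $|z|_{r,1}\lesssim|z|_{r_0,\infty}^{1-\theta}|z|_{r_1,\infty}^\theta$. This includes $r_1=2$, with the norm $|\cdot|_2$. Embeddings that lower $r$ are compact.
\item For $0<r<2$, the space $Z^r_{qp}$ embeds into $Z_q^0\cap(B^r_{qp}\times B^{1+r}_{qp}\times\R^6)$. It equals this space if $r<1/q$. If $r>1/q$, it is the subspace defined by the boundary conditions of $Z^2_q$. For all $r\in(-1,2)$, its $Q$-component embeds into $B^{1+r}_{qp}$.
\item The semigroup $e^{-tB}$ is strongly continuous on $Z^r_{qp}$ for $p<\infty$. For $k\in\{0,1,2\}$ with $k>r$, the norm of $t^{(k-r)/2}|e^{-tB}z|_k$ in $L^p((0,1),\mathrm{d}t/t)$ is at most $C|z|_{r,p}$. Also $t|Be^{-tB}z|_{r,1}\lesssim|z|_{r,\infty}$ for $t\le1$.
\end{enumerate}

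\subsection*{Solution spaces}
Let $\bM^{p,q}(I)=W^{1,p}(I;Z_q^0)\cap L^p(I;Z_q^2)$. This space embeds into $C(\bar I;Z^{2-2/p}_{qp})$, and membership in it does not depend on the chart. Near $t=0$ we use time weights. For $-1<s\le2-2/p$, put $\iota=0$ if $s>0$ and $\iota=1$ if $s\le0$. For $T\le1$, let
\begin{gather*}
[\varphi]_T=\Bigl(\int_0^T\bigl(t^{1-s/2}|\varphi(t)|\bigr)^p\frac{\mathrm{d}t}t\Bigr)^{1/p},\\
\|f\|_{\F_T}=\bigl[\,|f|_0+\iota t^{-1/2}|f|_{-1}\bigr]_T,\qquad\|z\|_{\E_T}=\|z'\|_{\F_T}+\bigl[\,|z|_2\bigr]_T.
\end{gather*}
These norms define the spaces $\F_T$ and $\E_T$. For $s>0$ they are the usual time-weighted spaces, and $\E_T=\bM^{p,q}(0,T)$ for $s=2-2/p$. If $z\in\E_T$, then $|z'|_{-\iota}$ is integrable because $s+\iota>0$, so $z(0)$ is defined. We write ${}_0\E_T$ for the subspace with $z(0)=0$.

\section{Energy decay and equilibria}\label{sec:energy}

With $\mathfrak e=\frac12|\nabla Q^\cF|^2+f_B(Q^\cF)$ and $\cF=X(\zeta,\cF_0)$, we set
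\[
\cE(\zeta,Q)=\int_\cF\mathfrak e,\quad\rE_\kin=\frac12\int_\cF|u|^2+\frac12\sM\kappa\cdot\kappa,\quad\rE=\rE_\kin+\cE,\quad\rD=\int_\cF2|\D(u)|^2+|H|^2 .
\]
An \emph{equilibrium} is a stationary solution with $u=0$ and $\kappa=0$. The fields $\varphi_i=(KLe_i)\circ X^{-1}$, $1\le i\le6$, are solenoidal and vanish near $\del\cO$. Near the body they form a basis of the rigid velocity fields. We measure the elastic force and torque by
\[
\sG_i(\zeta,Q)=\int_\cF(\nabla Q^\cF\odot\nabla Q^\cF):\D(\varphi_i).
\]
Part (a) below is the energy law of \cite[Section~3]{BHR}, in the form that we need.

\begin{prop}\label{prop:energy}
\begin{enumerate}[(a)]
\item Solutions of class $\bM^{2,2}$ satisfy $\rE'=-\rD$ and $\|u\|_{H^1(\cF)}^2+|\kappa|^2\lesssim\rD$. A solution with constant energy is an equilibrium.
\item For small $\zeta$ and for $Q$ in a bounded subset of $H^2$ with $\del_nQ=0$, the derivative of $\cE$ on $\R^6\times H^1$ satisfies $\|\cE'(\zeta,Q)\|\lesssim\|H\|_{L^2(\cF)}+|\sG|$.
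\item The equilibria are exactly the critical points of $\cE$. They lie in $Z^2_q$ for all $q$.
\end{enumerate}
\end{prop}

\begin{proof}
We drop the superscript $\cF$. The transport theorem and Newton's laws give $\rE_\kin'=-\int\Sigma:\nabla u$. With $\dot Q=\del_tQ+u\cdot\nabla Q=H-S(Q)^*\nabla u$, the Neumann condition gives
\[
\frac{\mathrm d}{\mathrm dt}\cE=-\int H:\dot Q-\int(\nabla Q\odot\nabla Q):\nabla u .
\]
The sum of the two is $-\rD$. The rigid extension of $u$ lies in $H^1_0(\cO)$, so Korn's inequality completes the proof of (a).

The derivative of $\cE$ in $Q$ is represented by $-H$. The derivative in $\zeta_j$ is $\int(\mathfrak eI-\nabla Q\odot\nabla Q):\nabla\varphi$, where $\varphi=\del_{\zeta_j}X\circ X^{-1}$. This field is a linear combination of the $\varphi_i$ plus a field with compact support in $\cF$. Now (b) follows from
\begin{equation}\label{eq:ericksen}
\mdiv(\mathfrak eI-\nabla Q\odot\nabla Q)=-H:\nabla Q.
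\end{equation}

Both properties in (c) imply $H=0$ and $\del_\nu Q=0$, so $Q\in W^{3,q}$ by elliptic regularity. By \eqref{eq:ericksen}, the momentum equation then holds exactly when $\pi+\mathfrak e$ is constant. In that case $\del_{\zeta_j}\cE=\int_{\del\cS}(\Sigma-\pi I)\nu\cdot\varphi$. These six numbers vanish if and only if the force and the torque do.
\end{proof}

\section{Main results}\label{sec:main}

We call $(p,q,s)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
1<p,q<\infty,\qquad\frac2p+\frac3q<3,\qquad s_c\coloneqq\frac3q-1\le s\le2-\frac2p .
\end{equation}

\begin{thm}\label{thm:local}
Let $(p,q,s)$ be admissible, and let $z_0\in Z^s_{qp}$ with $Q_0\in L^\infty$. Then there is $T>0$ such that \eqref{eq:sys} has a unique solution with $z\in\E_T$, $z(0)=z_0$ and $\zeta(0)=0$. It satisfies
\[
z\in C([0,T];Z^s_{qp}),\qquad Q\in L^\infty((0,T)\times\cF_0),\qquad\bigl[\,\|\nabla\pi\|_q\bigr]_T<\infty .
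\]
The map $z_0\mapsto z\in\E_T$ is locally Lipschitz for the norm $|z_0|_{s,p}+\|Q_0\|_\infty$. The solution extends to a maximal interval $[0,t_+)$ without contact with the wall. Locally in $(0,t_+)$, it is of class $\bM^{\tilde p,\tilde q}$ for all $\tilde p,\tilde q\in(1,\infty)$.
\end{thm}

\begin{rem}
(a) The local theorem of \cite{BHR} is the case $q=2$, $p>4$, $s=2-2/p$. The choice $p=q=2$ allows every $s\in[1/2,1]$, and $s=1/2$ gives the Fujita-Kato space.

(b) The spaces $Z^s_{qp}$ increase with $p$. Hence the critical spaces $Z^{3/q-1}_{qp}$ are covered for all $1<q<\infty$ and $p<\infty$. For $q>3$ and $p\ge3$, we have $Z^{1-3/q}_{q'p'}\subset Z^0_{3/2}$ by (Z2), and so $Z^0_3\subset Z^{3/q-1}_{qp}$ by duality. Thus the theorem applies to $u_0\in L^3$ and $Q_0\in W^{1,3}\cap L^\infty$.

(c) The condition $Q_0\in L^\infty$ is automatic if $s>s_c$. It also holds for every physical order parameter, whose eigenvalues lie in $[-1/3,2/3]$. We do not know whether it can be dropped for $s=s_c$, and we make no claim for $s<s_c$.
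\end{rem}

We call $Q_*\in\bS_0^3$ a \emph{nondegenerate minimum} of $f_B$ if $f_B'(Q_*)=0$, $f_B''(Q_*)\ge0$, and the kernel of $f_B''(Q_*)$ is the tangent space of the orbit $\{RQ_*R^\top:R\in\mathrm{SO}(3)\}$. One example is $Q_*=0$ for $a>0$. Another is the uniaxial state $s_+(e\otimes e-I/3)$, $|e|=1$, where $b,c>0$, $b^2>24ac$ and $s_+=(b+\sqrt{b^2-24ac})/(4c)$. There the Hessian has the eigenvalues $0,0,bs_+,bs_+$ and $s_+\sqrt{b^2-24ac}/3$.

\begin{thm}\label{thm:global}
Let $(p,q,s)$ be admissible. Let $(0,Q_*)$ be a local minimizer of $\cE$ in $\R^6\times(H^1\cap L^\infty)$, set $z_*=(0,Q_*,0)$, and let $M>\|Q_*\|_\infty$.
\begin{enumerate}[(a)]
\item For every $\eps>0$ there is $\delta>0$ with the following property. If $\|Q_0\|_\infty\le M$ and $|z_0-z_*|_{s,p}\le\delta$, then $t_+=\infty$ and $|\zeta(t)|+|z(t)-z_*|_{s,p}\le\eps$ for all $t$. Moreover, $(\zeta(t),z(t))$ converges to an equilibrium $(\zeta_\infty,z_\infty)$ in $\R^6\times Z^r_{\tilde q\tilde p}$, for all $r<2$ and all $\tilde p,\tilde q$.
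\item Every nondegenerate minimum $Q_*$ of $f_B$ is such a minimizer. In this case, for small $\delta$, the limit $Q_\infty$ is a constant on the orbit of $Q_*$, and there are $C,\eta>0$ independent of $z_0$ such that
\[
\|z-z_\infty\|_{\E_1}+\|e^{\eta t}(z-z_\infty)\|_{\bM^{p,q}(1,\infty)}+\sup_{t\ge0}e^{\eta t}|\zeta-\zeta_\infty|\le C\bigl(|z_0-z_*|_{s,p}+\|Q_0-Q_*\|_\infty\bigr).
\]
The same bound holds for $[\,\|\nabla\pi\|_q]_1+\|e^{\eta t}\nabla\pi\|_{L^p(1,\infty;L^q)}$.
\end{enumerate}
\end{thm}

The global theorem of \cite{BHR} is part (b) with $Q_*=0$, $q=2$, $p>4$ and $s=2-2/p$. The last result requires no smallness.

\begin{thm}\label{thm:large}
Suppose that a solution from Theorem~\ref{thm:local} satisfies, for some $\eps>0$ and $t_1\in(0,t_+)$,
\[
\inf_{t<t_+}\dist(\cS(t),\del\cO)>0,\qquad\sup_{t_1\le t<t_+}\bigl(\|u(t)\|_{W^{\eps,3}(\cF(t))}+\|Q^\cF(t)\|_{W^{1+\eps,3}(\cF(t))}\bigr)<\infty .
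\]
Then $t_+=\infty$, and $h(t)$ and $\bO(t)$ converge. In the chart centered at the limit position, the solution converges to an equilibrium as in Theorem~\ref{thm:global}(a).
\end{thm}

If $\zeta$ and $\kappa$ are omitted, all statements and proofs apply to the Beris-Edwards system on a fixed domain.

\section{Transformation to a fixed domain}\label{sec:trafo}

We keep the equations in divergence form. Put $v_X=K^{-1}\del_tX$. The Piola identity gives $\mdiv v=0$ and $\del_t\det J=\mdiv v_X$. After multiplication by $\det J$, the momentum equation becomes
\[
\del_t(Jv)+K^{-\top}\nabla\pi=\mdiv W,\qquad W=(\Sigma\circ X)K^{-\top}-Kv\otimes(v-v_X).
\]
We multiply by $K^\top$ and note that $K=\bO$ and $v=v_X$ on $\del\cS_0$. Then \eqref{eq:sys} reads
\begin{equation}\label{eq:withp}
(\del_tv,\kappa')=\Div(\sT-\pi I)+\bigl((I-K^\top J)\del_tv+f,\,k\bigr),\qquad\del_tQ=g,
\end{equation}
where
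\begin{align*}
\sT&=K^\top W,&g&=\bigl(H-S(Q^\cF)^*\nabla u\bigr)\circ X-(\det J)^{-1}(v-v_X)\cdot\nabla Q,\\
k&=-\sM^{-1}(m\,\omega\times\ell,\ \omega\times J_0\omega),&f&=-K^\top(\del_tJ)v-\textstyle\sum_j(\del_jK)^\top We_j .
\end{align*}

For any quadruple $N=(\sT,g,f,k)$, let $\Pi N\in Z^0_q$ have the $(v,\kappa)$-part $\cP(\Div\sT+(f,k))$ and the $Q$-part $g$. For $\tilde z\in Z^2_{q'}$, integration by parts gives
\begin{equation}\label{eq:weak}
\langle\Pi N,\tilde z\rangle=\int\bigl(-\sT:\nabla\tilde v+g:(1-\Delta)\tilde Q+f\cdot\tilde v\bigr)+\sM k\cdot\tilde\kappa .
\end{equation}
The trace theorem and \eqref{eq:weak} imply
\begin{equation}\label{eq:Pi}
|\Pi N|_0\lesssim\|N\|_{W^{1,q}},\qquad|\Pi N|_{-1}\lesssim\|N\|_q .
\end{equation}
Applying $\cP$ to \eqref{eq:withp}, we arrive at
\begin{equation}\label{eq:abs}
z'=\Pi(\sT,g,f,k)+\Gamma(\zeta)z',\qquad\zeta'=\Xi(\zeta)\kappa .
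\end{equation}
Here $\Gamma(\zeta)z=\Pi(0,0,(I-K^\top J)v,0)$ depends smoothly on $\zeta$ in $\cL(Z_q^0)$, and $\Gamma(0)=0$. Conversely, \eqref{eq:abs} implies \eqref{eq:withp}, where the pressure is determined by applying $I-\cP$.

We only need the following structure of the nonlinearity. Write $U=(v,Q,\nabla Q,\kappa)$, and note that $v_X$ and $\del_tJ$ are linear in $\kappa$. Every entry of $(\sT,g,f,k)$ is therefore a finite sum of terms
\begin{equation}\label{eq:types}
\sa\,\del_jU_i\qquad\text{and}\qquad\sa\,U^\alpha,\quad|\alpha|\le2,
\end{equation}
with smooth coefficients $\sa=\sa(\zeta,y,Q)$. At $\zeta=0$, the terms of the first kind add up to
\begin{equation}\label{eq:principal}
\bigl(2\D(v)+S(Q)\Delta Q,\ \Delta Q-S(Q)^*\nabla v,\ 0,\ 0\bigr).
\end{equation}

\section{Maximal regularity of the linearized problem}\label{sec:lin}

Let $\sS\in W^{1,\infty}(\cF_0;\cL(\bS^3_0,\R^{3\times3}))$, for instance $\sS=S(\widehat Q)$ with a Lipschitz function $\widehat Q$. With $H_0=(\Delta-1)Q$, the fluid-structure operator is
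\[
A(\sS)z=-\Pi\bigl(2\D(v)+\sS H_0,\ H_0-\sS^*\nabla v,\ 0,\ 0\bigr),\qquad z\in Z^2_q .
\]
Thus $A(0)=B$. Let $Y^j_q$ be the subspace of $Z_q^j$ on which $\kappa=0$. The operator for the liquid crystal alone is
\[
A^\lc(\sS)(v,Q)=\bigl(-\bP\mdiv(\nabla v+\sS H_0),\ \sS^*\nabla v-H_0\bigr),\qquad(v,Q)\in Y_q^2 .
\]
By \eqref{eq:weak}, we have
\begin{equation}\label{eq:form}
\langle A(\sS)z,\tilde z\rangle=\int2\D(v):\D(\tilde v)+H_0:\tilde H_0+\sS H_0:\nabla\tilde v-\nabla v:\sS\tilde H_0=\langle z,A(-\sS)\tilde z\rangle,
\end{equation}
and likewise for $A^\lc$. Spaces are complexified when resolvents are considered.

\begin{thm}\label{thm:lin}
Let $1<q<\infty$, and let $\|\sS\|_\infty\le M$ and $\|\nabla\sS\|_\infty\le\Lambda$ with $M,\Lambda\ge1$. Put $A=A(\sS)$.
\begin{enumerate}[(a)]
\item There is $C=C(q,M)$, independent of $\Lambda$, such that $\lambda+A$ is invertible for $\Rep\lambda\ge C\Lambda^2$. For these $\lambda$, the operators $\lambda(\lambda+A)^{-1}\in\cL(Z^0_q)$ and $(\lambda+A)^{-1}\in\cL(Z^0_q,Z^2_q)$ form families with $\cR$-bound at most $C$.
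\item The operator $A$ has maximal $L^p$-regularity on $\R_+$ in $Z_q^0$ for all $p\in(1,\infty)$, and $e^{-tA}$ is exponentially stable.
\end{enumerate}
The same statements hold for $A^\lc(\sS)$ in $Y^0_q=L^q_\sigma\times W^{1,q}$.
\end{thm}

Throughout this section, constants may depend on $M$ but not on $\Lambda$.

\subsection{The stationary problem}
Here $U=(v,Q,\nabla Q)$, and $F=(f,g,\nabla g)$ for $(f,g)\in Y^0_q$. We denote the norm of $L^q(\cF_0,w\rd y)$ by $\|\cdot\|_{q,w}$. For $x\in\overline{\cF_0}$ and small $\rho$, the set $G_\rho=\cF_0\cap B(x,\rho)$ is star-shaped with respect to a ball of radius comparable to $\rho$. Hence the rescaled Poincar\'e, Sobolev and interpolation inequalities hold uniformly on these sets. So does Ne\v cas' inequality, which is dual to Bogovski\u\i's estimate \cite[Section~III.3]{Ga}.

\begin{lem}\label{lem:stat}
The operator $A^\lc(\sS)\colon Y^2_q\to Y^0_q$ is an isomorphism. There is $\delta_0=\delta_0(q,M)\in(0,1)$ such that, if $\rho\le\delta_0/\Lambda$, $w>0$, $|\nabla w|\le w/\rho$ and $(f,g)=A^\lc(\sS)(v,Q)$, then
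\begin{equation}\label{eq:stat}
\|\nabla^2U\|_{q,w}+\rho^{-1}\|\nabla U\|_{q,w}\lesssim\|F\|_{q,w}+\rho^{-2}\|U\|_{q,w}.
\end{equation}
\end{lem}

\begin{proof}
With $\cA=I+\sS\sS^*$, the equations are equivalent to the triangular system
\begin{equation}\label{eq:tri}
-\mdiv(\cA\nabla v)+\nabla\pi=\tilde f\coloneqq f-\mdiv(\sS g),\qquad(\Delta-1)Q=\sS^*\nabla v-g .
\end{equation}
Let $\cA_0$ be constant and symmetric with $I\le\cA_0\le(1+M^2)I$. The Stokes system with viscosity tensor $\cA_0$ is elliptic in the sense of Douglis and Nirenberg. The Dirichlet condition is complementing: testing a decaying solution of the half-space model problem with $\bar v$ gives $v=0$, and then $\pi=0$. By \cite[Theorem~10.5]{ADN}, all $v\in W^{2,q}\cap W^{1,q}_0$ and $\pi\in W^{1,q}$ satisfy
\[
\|v\|_{W^{2,q}}\lesssim\|\mdiv(\cA_0\nabla v)-\nabla\pi\|_q+\|\mdiv v\|_{W^{1,q}}+\|v\|_q+\|\pi\|_q .
\]
The constant is uniform in $\cA_0$ by compactness.

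Take $\cA_0=\cA(x)$ and a cut-off $\phi$ for $B(x,\rho/2)$ in $B(x,\rho)$. We apply the estimate to $(\phi v,\phi(\pi-\bar\pi))$, where $\bar\pi$ is the mean over $G_\rho$. Since $|\cA-\cA_0|\lesssim\delta_0$ on $G_\rho$, the second order error can be absorbed if $\delta_0$ is small. Ne\v cas' inequality gives $\|\pi-\bar\pi\|_{L^q(G_\rho)}\lesssim\|\nabla v\|_{L^q(G_\rho)}+\rho\|\tilde f\|_{L^q(G_\rho)}$. We obtain
\begin{equation}\label{eq:locv}
\|\nabla^2v\|_{L^q(G_{\rho/2})}\lesssim\bigl\||\tilde f|+\rho^{-1}|\nabla v|+\rho^{-2}|v|\bigr\|_{L^q(G_\rho)} .
\end{equation}
Similarly, we apply the $W^{3,q}$-estimate for the inhomogeneous Neumann problem to $\phi(Q-\bar Q)$, where $\bar Q$ is the mean. With Poincar\'e's inequality, this gives
\[
\|\nabla^3Q\|_{L^q(G_{\rho/2})}\lesssim\bigl\||\nabla\Delta Q|+\rho^{-1}|\nabla^2Q|+\rho^{-2}|\nabla Q|\bigr\|_{L^q(G_\rho)} .
\]
By \eqref{eq:tri}, we have $|g|\lesssim|\nabla U|+|U|$, and thus
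\[
|\tilde f|\lesssim|F|+\Lambda(|\nabla U|+|U|),\qquad|\nabla\Delta Q|\lesssim|\nabla^2v|+\Lambda|\nabla v|+|F|+|U| .
\]
The weight is comparable to a constant on each ball. We sum the $q$-th powers of the local estimates over a cover with bounded overlap. Then \eqref{eq:stat} follows with the help of $\rho^{-1}\|\nabla U\|\le\eps\|\nabla^2U\|+C_\eps\rho^{-2}\|U\|$ on each $G_\rho$.

By \eqref{eq:locv}, the operators $v\mapsto-\bP\mdiv((I+\theta\sS\sS^*)\nabla v)$, $0\le\theta\le1$, are semi-Fredholm from the domain of the Stokes operator to $L^q_\sigma$. Their index is zero because the Stokes operator is invertible. For $q\ge2$ they are injective, as testing with $\bar v$ shows, and hence bijective. By duality they are then injective, and hence bijective, for $q<2$. In view of \eqref{eq:tri}, $A^\lc(\sS)$ is an isomorphism.
\end{proof}

\subsection{A weighted resolvent estimate}
We recall that the norm of $\bP$ on $L^2(\cF_0,w\rd y)$ is bounded in terms of the Muckenhoupt constant $[w]_{A_2(\R^3)}$. Indeed, $I-\bP$ is bounded on $L^2$, and off the diagonal it has the kernel $\nabla_x\nabla_y\mathcal N(x,y)$, where $\mathcal N$ is the Neumann function. The classical bounds $|\nabla_x^j\nabla_y^k\mathcal N|\lesssim|x-y|^{-1-j-k}$, $j,k\le2$, make it a Calder\'on-Zygmund operator on the space of homogeneous type $\cF_0$. See \cite{Du} for the facts on weights used here.

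\begin{lem}\label{lem:weight}
Let $[w_0]_{A_1(\R^3)}\le K_0$. There is $C=C(M,K_0)$ such that, if $\Rep\lambda\ge C\Lambda^2$, $(v,Q)\in Y^2_2$ and $(f,g)=(\lambda+A^\lc(\sS))(v,Q)$, then
\[
|\lambda|\,\|U\|_{2,w_0}\le C\|F\|_{2,w_0}.
\]
\end{lem}

\begin{proof}
Put $\rho=|\lambda|^{-1/2}$ and $r=R\rho$, where $R\ge1$ will depend only on $M$ and $K_0$. By the choice of $C$, we may assume $\rho\le\delta_0/\Lambda$ and $r\le1$. Define
\[
w(x)=r^{-3}\int_{\R^3}e^{-|x-y|/r}w_0(y)\rd y .
\]
Then $|\nabla w|\le w/r$, $w\lesssim w_0$ and $[1/w]_{A_2}\le[w]_{A_1}\le K_0$. We write $\|\cdot\|=\|\cdot\|_{2,w}$ and
\[
\Theta=\|\nabla^2U\|+\rho^{-1}\|\nabla U\|+\rho^{-2}\|U\| .
\]
Lemma~\ref{lem:stat} gives
\begin{equation}\label{eq:Theta}
\Theta\lesssim\|F\|+|\lambda|\,\|U\| .
\end{equation}

\emph{Step 1: the energy identity.} Let $\sT=\nabla v+\sS H_0$ and $\nabla\pi=(I-\bP)\mdiv\sT$. We test $\lambda v-\mdiv\sT+\nabla\pi=f$ with $w\bar v$. We test the equation for $Q$ with $w\bar Q-\mdiv(w\nabla\bar Q)=-w\bar H_0-\nabla w\cdot\nabla\bar Q$, where bars now denote complex conjugates. The sum is
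\[
\lambda\|U\|^2+\|\nabla v\|^2+\|H_0\|^2+2i\Imp\int w\,\sS H_0:\nabla\bar v=\int wF\cdot\bar U-\int w\nabla\pi\cdot\bar v+O\bigl(R^{-1}\Theta\|U\|\bigr).
\]
The error consists of the terms with $\nabla w$, and we used $\|\nabla v\|+\|H_0\|\lesssim\rho\Theta$. The real part bounds $\|\nabla v\|^2+\|H_0\|^2$ by the modulus of the right-hand side. This in turn bounds the coupling term. Therefore
\begin{equation}\label{eq:en}
|\lambda|\,\|U\|^2\lesssim\bigl(\|F\|+R^{-1}\Theta\bigr)\|U\|+\Bigl|\int w\nabla\pi\cdot\bar v\Bigr| .
\end{equation}

\emph{Step 2: the pressure.} Let $\nabla\phi=(I-\bP)(w\bar v)$, so that $\Delta\phi=\nabla w\cdot\bar v$ and $\del_n\phi=0$. Then
\[
\int w\nabla\pi\cdot\bar v=\int\mdiv\sT\cdot\nabla\phi=-\int\sT:\nabla^2\phi+\int_{\del\cF_0}\sT n\cdot\nabla\phi .
\]
Set $V=w^{-1/2}\nabla\phi$. The bound for $\bP$ with the weight $1/w$ gives $\|V\|_2\lesssim\|v\|$. Hence $\|\mdiv V\|_2+\|\curl V\|_2\lesssim r^{-1}\|v\|$. Since $V\cdot n=0$, the div-curl inequality yields
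\[
\|V\|_{H^1}+\|w^{-1/2}\nabla^2\phi\|_2\lesssim r^{-1}\|v\| .
\]
Since $\Lambda\rho\le1$, we also have $\|w^{1/2}\sT\|_2\lesssim\rho\Theta$ and $\|w^{1/2}\sT\|_{H^1}\lesssim\Theta$. We apply the trace inequality $\|\cdot\|^2_{L^2(\del\cF_0)}\lesssim\|\cdot\|_2\|\cdot\|_{H^1}$ to $V$ and to $w^{1/2}\sT$. This gives
\[
\Bigl|\int w\nabla\pi\cdot\bar v\Bigr|\lesssim\bigl(\rho/r+(\rho/r)^{1/2}\bigr)\Theta\|v\|\lesssim R^{-1/2}\Theta\|U\| .
\]
With \eqref{eq:Theta} and \eqref{eq:en}, we find $\Theta\lesssim\|F\|+R^{-1/2}\Theta$, where the constant does not depend on $R$. We fix $R$ so large that $\Theta\lesssim\|F\|\lesssim\|F\|_{2,w_0}$.

\emph{Step 3: return to $w_0$.} In three dimensions, $\sup_{G_\rho}|U|^2\lesssim\rho^{-3}\int_{G_\rho}(|U|^2+\rho^4|\nabla^2U|^2)$. The definition of $w$ gives $\int_{G_\rho}w_0\lesssim r^3\inf_{G_\rho}w$. We multiply these two inequalities and sum over a cover with bounded overlap. The result is $|\lambda|^2\|U\|^2_{2,w_0}\lesssim R^3\Theta^2$.
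\end{proof}

\subsection{Proof of Theorem~\ref{thm:lin}}
We begin with $A^\lc$ and $q\ge2$. By Lemma~\ref{lem:stat}, the resolvent is compact. By \eqref{eq:form},
\begin{equation}\label{eq:accr}
\Rep\langle A^\lc z,\bar z\rangle=2\|\D(v)\|_2^2+\|H_0\|_2^2>0\qquad\text{for }z\ne0 .
\end{equation}
So $\lambda+A^\lc$ is invertible for $\Rep\lambda\ge0$.

Let $q>2$, and consider finitely many $\lambda_j$, $U_j$, $F_j$ as in Lemma~\ref{lem:weight}. Let $\varphi\ge0$ have norm one in $L^{(q/2)'}$, and fix $1<\theta<(q/2)'$. With the maximal operator $\mathcal M$, set $w_0=(\mathcal M\varphi^\theta)^{1/\theta}\ge\varphi$. By the Coifman-Rochberg theorem and the maximal theorem, $[w_0]_{A_1}$ and $\|w_0\|_{(q/2)'}$ are bounded in terms of $q$ and $\theta$. Thus
\[
\int\sum_j|\lambda_jU_j|^2\varphi\lesssim\int\sum_j|F_j|^2w_0\lesssim\Bigl\|\Bigl(\sum_j|F_j|^2\Bigr)^{1/2}\Bigr\|_q^2 .
\]
The supremum over $\varphi$ gives a square function estimate. By Khintchine's inequality, it is equivalent to the $\cR$-boundedness of $\lambda(\lambda+A^\lc)^{-1}$ on $Y^0_q$. For $q=2$, we take $w_0=1$.

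By \eqref{eq:form} and Lemma~\ref{lem:stat}, the operator $A^\lc(\sS)$ in $Y^0_q$ is the adjoint of $A^\lc(-\sS)$ in $Y^0_{q'}$. These spaces have nontrivial type, so $\cR$-bounds pass to adjoints. This covers $q<2$. The $\cR$-bound in $\cL(Y^0_q,Y^2_q)$ follows by applying \eqref{eq:stat}, with $w=1$ and $\rho=\delta_0/\Lambda$, to random sums. This proves (a) for $A^\lc$.

We treat the body as a perturbation, as in \cite{MT,BHR}. Let $\sT=2\D(v)+\sS H_0$, and let $k$ be the $\kappa$-component of $A(\sS)z$. We integrate by parts on the right-hand side of \eqref{eq:added}. This gives, for every $\eps>0$,
\[
|k|\lesssim\|\sT\|_q+\|\sT\|_{L^q(\del\cF_0)}\le\eps|z|_2+C_\eps|z|_0 .
\]
In the variables $(v-L\kappa,Q,\kappa)$, we have $A(\sS)=A_0+A_1$, where $A_0=\operatorname{diag}(A^\lc(\sS),0)$ and
\[
A_1z=\bigl(-\bP\Delta L\kappa-\bP Lk,\ \sS^*\nabla L\kappa,\ k\bigr).
\]
Hence $|A_1z|_0\le\eps|z|_2+C_\eps\Lambda|z|_0$. For $\Rep\lambda\ge C_1\Lambda^2$, the $\cR$-bound of $A_1(\lambda+A_0)^{-1}$ is thus at most $C\eps+CC_\eps/C_1$. We choose $\eps$ and then $C_1$ so that it is at most $1/2$. A Neumann series now gives (a) for $A(\sS)$. By \eqref{eq:form}, the adjoint of $A(\sS)$ is $A(-\sS)$.

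By Weis' theorem \cite{We}, part (a) implies that $A+C\Lambda^2$ has maximal $L^p$-regularity on $\R_+$, with a constant independent of $\Lambda$. Inequality \eqref{eq:accr} also holds for $A(\sS)$. Hence $-A$ has no spectrum in $\Rep\lambda\ge0$ if $q\ge2$, and by duality if $q<2$. The semigroup is therefore exponentially stable, and the shift can be removed. \qed

\subsection{Coefficients that are singular at the initial time}
In this subsection, $1<p,q<\infty$ and $-1<s\le2-2/p$. Constants do not depend on $T\le1$.

\begin{lem}\label{lem:emb}
For $z\in{}_0\E_T$, $t\le T$ and $-\iota<r<2-2/p$, we have
\begin{gather}
\bigl[t^{-1-\iota/2}|z|_{-\iota}+t^{-1}|z|_0+t^{-1/2}|z|_1\bigr]_T\lesssim\|z\|_{\E_T},\label{eq:hardy}\\
t^{-s/2}|z(t)|_0+t^{(r-s)/2}|z(t)|_{r,1}+|z(t)|_{s,p}\lesssim\|z\|_{\E_t}.\label{eq:sup}
\end{gather}
If $(p,q,s)$ is admissible, then also $\|Q(t)\|_\infty\lesssim\|z\|_{\E_t}$.
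\end{lem}

\begin{proof}
Since $s+\iota>0$, Hardy's inequality bounds the first term in \eqref{eq:hardy}. The other two follow by interpolation with $|z|_2$. H\"older's inequality gives $|z(t)|_{-\iota}\lesssim t^{(s+\iota)/2}\|z\|_{\E_t}$. Next, we multiply $z$ by a cut-off that vanishes on $(0,t/2)$ and equals $1$ at $t$. The trace theorem for $\bM^{p,q}$ and \eqref{eq:hardy} give $|z(t)|_{2-2/p,p}\lesssim t^{s/2-1+1/p}\|z\|_{\E_t}$. Interpolation between these two bounds proves \eqref{eq:sup}.

In the admissible case, we can choose $r\in[s_c,s]$ with $-\iota<r<2-2/p$. Then $B^{1+r}_{q1}\subset L^\infty$.
\end{proof}

\begin{prop}\label{prop:nonaut}
For every $M\ge1$ there are $\eps_0,C>0$ with the following property. Let $\sS\in C^1((0,T];W^{1,\infty})$ satisfy
\[
\|\sS(t)\|_\infty\le M,\qquad t^{1/2}\|\nabla\sS(t)\|_\infty+t\|\del_t\sS(t)\|_\infty\le\eps_0 .
\]
Then $\del_t+A(\sS(\cdot))\colon{}_0\E_T\to\F_T$ is an isomorphism, and its inverse has norm at most $C$.
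\end{prop}

\begin{proof}
For $A_{12}=A(\sS_1)-A(\sS_2)$, the bounds \eqref{eq:Pi} give
\begin{equation}\label{eq:diffA}
|A_{12}z|_0\lesssim\|\sS_1-\sS_2\|_\infty|z|_2+\|\nabla(\sS_1-\sS_2)\|_\infty|z|_1,\qquad|A_{12}z|_{-1}\lesssim\|\sS_1-\sS_2\|_\infty|z|_1 .
\end{equation}
Together with \eqref{eq:hardy}, this shows that the operator is bounded. Let $z\in{}_0\E_T$ and $f=z'+A(\sS)z$.

\emph{Step 1.} Suppose that $\sS$ is independent of $t$ and $\|\nabla\sS\|_\infty\le T^{-1/2}$. We use Theorem~\ref{thm:lin}(a) with $\Lambda=T^{-1/2}$. The shift $C/T$ costs only a factor $e^C$ on $(0,T)$. So $A$ has maximal $L^p$-regularity there with a uniform constant, and $|e^{-tA}x|_k\lesssim t^{-k/2}|x|_0$ for $k=0,1,2$ and $t\le T$. The case $k=1$ for the adjoint gives $|e^{-tA}x|_0\lesssim t^{-1/2}|x|_{-1}$. We split Duhamel's integral at $t/2$ and obtain
\[
|z(t)|_0\lesssim t^{-\iota/2}\int_0^t\tau^{\iota/2}\bigl(|f|_0+\iota\tau^{-1/2}|f|_{-1}\bigr)\rd\tau .
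\]
By Hardy's inequality, $[t^{-1}|z|_0]_T\lesssim\|f\|_{\F_T}$. For $\tau\le T$, maximal regularity and a cut-off in time yield
\[
\bigl\||z'|_0+|z|_2\bigr\|_{L^p(\tau/2,\tau)}\lesssim\bigl\||f|_0+t^{-1}|z|_0\bigr\|_{L^p(\tau/4,\tau)} .
\]
We multiply by the weight and sum the $p$-th powers over $\tau=2^{-j}T$. Finally, the equation gives
\[
t^{-1/2}|z'|_{-1}\lesssim t^{-1/2}(|f|_{-1}+|z|_1)\lesssim t^{-1/2}|f|_{-1}+t^{-1}|z|_0+|z|_2 .
\]
Altogether, $\|z\|_{\E_T}\lesssim\|f\|_{\F_T}$.

\emph{Step 2.} Choose $\phi\in C_c^\infty(-1,1)$ with $\sum_{k\in\mathbb Z}\phi(\cdot+k)=1$. For $R\ge1$ and $k\ge0$, let
\[
\phi_k(t)=\phi\bigl(k+R^{-1}\log(t/T)\bigr),\qquad\tau_k=\min\{T,Te^{-(k-1)R}\}.
\]
On the support of $\phi_k$ in $(0,T]$, we have $t\le\tau_k$ and
\[
|\phi_k'|\lesssim(Rt)^{-1},\qquad\|\sS(t)-\sS(\tau_k)\|_\infty\le2R\eps_0,\qquad\|\nabla(\sS(t)-\sS(\tau_k))\|_\infty\le2\eps_0t^{-1/2}.
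\]
If $\eps_0\le1$, then Step 1 applies on $(0,\tau_k)$ to
\[
\bigl(\del_t+A(\sS(\tau_k))\bigr)(\phi_kz)=\phi_kf+\phi_k'z+\bigl(A(\sS(\tau_k))-A(\sS(t))\bigr)\phi_kz .
\]
The supports overlap at most twice. We sum the $p$-th powers and use \eqref{eq:diffA} and \eqref{eq:hardy} to get
\[
\|z\|_{\E_T}\lesssim\|f\|_{\F_T}+(R^{-1}+R\eps_0)\|z\|_{\E_T}.
\]
The last term is absorbed if we choose $R$ large and then $\eps_0$ small.

The resulting estimate holds uniformly for $\theta\sS$, $0\le\theta\le1$. For $\theta=0$, the range contains all $f$ that vanish near $t=0$, and these are dense in $\F_T$. The method of continuity completes the proof.
\end{proof}

\section{Local strong well-posedness for large data}\label{sec:local}

Let $(p,q,s)$ be admissible, and assume $|z_0|_{s,p}+\|Q_0\|_\infty\le M$. Constants may depend on $M$. For later use, we allow a small initial value $\zeta(0)=\zeta_0$ if $s>0$. If $s\le0$, then always $\zeta_0=0$.

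The reference solution is $z^\flat(t)=e^{-tB}z_0$. The maximum principle gives $\|Q^\flat(t)\|_\infty\le\|Q_0\|_\infty$. We define the seminorm
\[
\eps_T(z_0)=\bigl[\,|z^\flat|_2+\iota t^{-1/2}|z^\flat|_1\bigr]_T+\sup_{t\le T}\bigl(t^{1/2}\|\nabla Q^\flat\|_\infty+t\|\del_tQ^\flat\|_\infty\bigr).
\]

\begin{lem}\label{lem:ref}
We have $\|z^\flat\|_{\E_T}\lesssim\eps_T(z_0)\lesssim|z_0|_{s,p}$, and $\eps_T(z_0)\to0$ as $T\to0$.
\end{lem}

\begin{proof}
The first inequality follows from $|Bz|_{-1}\lesssim|z|_1$. By (Z3) and $B^{3/q}_{q1}\subset L^\infty$, the term in brackets and $t\|\del_tQ^\flat\|_\infty$ are bounded by $C|z_0|_{s,p}$. The Neumann heat semigroup maps $L^\infty$ to $W^{1,\infty}$ with norm at most $Ct^{-1/2}$ for $t\le1$. Hence $\|\nabla\del_tQ^\flat\|_\infty\lesssim t^{-3/2}|z_0|_{s,p}$, and integration over $(t,1)$ bounds $\nabla Q^\flat$. The convergence is clear for $z_0$ in the range of $e^{-\tau B}$, $\tau>0$, and such data are dense.
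\end{proof}

We write $z=z^\flat+\hz$ with $\hz\in{}_0\E_T$, and we let $\zeta$ solve $\zeta'=\Xi(\zeta)\kappa$, $\zeta(0)=\zeta_0$. Then \eqref{eq:abs} becomes
\begin{equation}\label{eq:fix}
\hz'+A(S(Q^\flat))\hz=G(\hz)\coloneqq\Pi N+\Gamma(\zeta)z'+\bigl(B-A(S(Q^\flat))\bigr)z^\flat,
\end{equation}
where
\[
N=(\sT,g,f,k)-\bigl(2\D(v)+S(Q^\flat)H_0,\ H_0-S(Q^\flat)^*\nabla v,\ 0,\ 0\bigr).
\]
The entries of $N$ are sums of terms \eqref{eq:types} with $\sa=\sa(\zeta,y,Q,Q^\flat)$. By \eqref{eq:principal}, the coefficients of $\del_jU_i$ vanish if $\zeta=0$ and $Q=Q^\flat$.

\begin{lem}\label{lem:nonlin}
There is $\gamma>0$ with the following property. If $\eta=\rho+|\zeta_0|+\eps_T(z_0)+T^\gamma$ is small and $\|\hz_i\|_{\E_T}\le\rho$ for $i=1,2$, then
\[
\|G(0)\|_{\F_T}\lesssim\eps_T(z_0)+T^\gamma,\qquad\|G(\hz_1)-G(\hz_2)\|_{\F_T}\lesssim\eta^{1/3}\|\hz_1-\hz_2\|_{\E_T}.
\]
\end{lem}

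\begin{proof}
We denote differences by $\delta$ and put $d=\|\delta z\|_{\E_T}$. By (Z3) and \eqref{eq:sup}, there is $\gamma>0$ such that
\[
|\kappa_i(t)|\lesssim t^{\gamma-1+\iota/2},\qquad|\delta\kappa(t)|\lesssim d\,t^{\gamma-1+\iota/2},\qquad[1+\iota t^{-1/2}]_T\lesssim T^\gamma .
\]
Gronwall's inequality and Lemma~\ref{lem:emb} then give, for $t\le T$,
\begin{equation}\label{eq:small}
\begin{gathered}
|z_i|_{s_c,\infty}\lesssim1,\qquad t^{-\iota/2}|\zeta_i|+\|Q_i-Q^\flat\|_\infty\lesssim\eta,\\
|\delta z|_{s_c,\infty}+t^{-\iota/2}|\delta\zeta|+\|\delta Q\|_\infty\lesssim d .
\end{gathered}
\end{equation}
Since $|\cdot|_{-1}\lesssim|\cdot|_0$, it follows that
\[
\|\delta(\Gamma(\zeta)z')\|_{\F_T}\lesssim\bigl[t^{-\iota/2}(|\zeta_1|\,|\delta z'|_0+|\delta\zeta|\,|z_2'|_0)\bigr]_T\lesssim\eta d .
\]

Let $V=1+|U_1|+|U_2|+|U^\flat|$ and $V_j=|\nabla^jU_1|+|\nabla^jU_2|$. The structure of $N$ gives the pointwise bounds
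\begin{equation}\label{eq:point}
\begin{aligned}
|\delta N|&\lesssim\eta|\nabla\delta U|+V|\delta U|+(|\delta\zeta|+|\delta Q|)(V_1+V^2),\\
|\delta N|+|\nabla\delta N|&\lesssim\eta|\nabla^2\delta U|+V|\nabla\delta U|+(V_1+V^2)|\delta U|+(|\delta\zeta|+|\delta Q|)(V_2+VV_1+V^3).
\end{aligned}
\end{equation}
We have $B^{2/q}_{q1}\subset L^{3q}$ and $B^{1+1/q}_{q1}\subset W^{1,3q/2}$. Moreover, $\frac2q=\frac23s_c+\frac23$ and $1+\frac1q=\frac13s_c+\frac43$. By (Z1) and (Z2),
\[
\|U\|_{3q}\lesssim|z|_{s_c,\infty}^{2/3}|z|_2^{1/3},\qquad\|\nabla U\|_{3q/2}\lesssim|z|_{s_c,\infty}^{1/3}|z|_2^{2/3}.
\]
Put $\alpha_j=1+|z_1|_j+|z_2|_j+|z^\flat|_j$ and $\beta_j=|\delta z|_j$. H\"older's inequality now yields
\[
\|\delta N\|_{W^{1,q}}\lesssim\eta\beta_2+(d\alpha_2)^{1/3}\beta_2^{2/3}+(d\alpha_2)^{2/3}\beta_2^{1/3}+d\alpha_2 .
\]
Since $[\alpha_2]_T\lesssim\eta$ and $[\beta_2]_T\le d$, we get $[\,\|\delta N\|_{W^{1,q}}]_T\lesssim\eta^{1/3}d$.

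If $\iota=1$, then $q\ge3$. From $B^{3/(2q)}_{q1}\subset L^{2q}$ and $\frac3{2q}=\frac12(s_c+1)$, we obtain $\|U\|_{2q}^2\lesssim|z|_{s_c,\infty}|z|_1$. Hence
\[
\|\delta N\|_q\lesssim\eta\beta_1+(d\alpha_1\beta_1)^{1/2}+d\alpha_1 .
\]
By \eqref{eq:hardy}, $[t^{-1/2}\alpha_1]_T\lesssim\eta$ and $[t^{-1/2}\beta_1]_T\lesssim d$. So $[t^{-1/2}\|\delta N\|_q]_T\lesssim\eta^{1/2}d$. In view of \eqref{eq:Pi}, this proves the Lipschitz estimate.

For $\hz=0$, the first and the last term of $G$ add up to $\Pi N_0$, where $N_0$ consists of terms \eqref{eq:types} evaluated at $z^\flat$. Thus $|N_0|\lesssim V_1+V^2$ and $|\nabla N_0|\lesssim V_2+VV_1+V^3$. As above, $\|N_0\|_{W^{1,q}}\lesssim\alpha_2$ and $\iota\|N_0\|_q\lesssim\alpha_1$. The middle term is bounded by means of \eqref{eq:small}. This gives the estimate for $G(0)$.
\end{proof}

\begin{prop}\label{prop:local}
There is $\rho_1=\rho_1(M)>0$ such that, if $|\zeta_0|+\eps_T(z_0)+T\le\rho_1$, then \eqref{eq:abs} has a unique solution $z\in\E_T$ with these data. On this set of data, the map $(\zeta_0,z_0)\mapsto(\zeta,z)\in C([0,T])\times\E_T$ is continuous for the norm $|\zeta_0|+|z_0|_{s,p}$. It is Lipschitz if $\|Q_0\|_\infty$ is added to this norm. The same holds for the pressure, with the norm $[\,\|\nabla\pi\|_q]_T$.
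\end{prop}

\begin{proof}
If $\rho_1$ is small, then Proposition~\ref{prop:nonaut} applies to $S(Q^\flat)$. Let $\Phi=(\del_t+A(S(Q^\flat)))^{-1}G$. By Lemma~\ref{lem:nonlin}, we can choose $\rho$ and then $\rho_1$ so that $\|\Phi(0)\|_{\E_T}\le\rho/2$ and $\Phi$ has Lipschitz constant $1/2$ on the ball of radius $\rho$ in ${}_0\E_T$. So $\Phi$ has a unique fixed point $\hz$ in this ball.

For any other solution in $\E_T$, the difference from $z^\flat$ lies in the corresponding ball on a shorter interval. Hence the two solutions agree near $t=0$. If they agree up to a time $t_0>0$, we repeat the argument at $t_0$, with $s=2-2/p$ and with the chart centered at the current position. This proves uniqueness.

Let $\Res(z)=z'-\Pi(\sT,g,f,k)-\Gamma(\zeta)z'$. We mark the objects belonging to a second datum by a tilde. Since $\Res(z^\flat+\hz)=0$, we have
\[
\|\tilde{\hz}-\hz\|_{\E_T}\le2\|\tilde\Phi(\hz)-\hz\|_{\E_T}\lesssim\bigl\|\widetilde{\Res}(\tilde z^\flat+\hz)-\Res(z^\flat+\hz)\bigr\|_{\F_T}.
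\]
The bounds \eqref{eq:point} hold for $(\sT,g,f,k)$ with $1$ in place of $\eta$. We use them with $\delta z=e^{-tB}\delta z_0$. By Lemma~\ref{lem:ref}, the proof of Lemma~\ref{lem:nonlin} then applies with $d=|\delta\zeta_0|+|\delta z_0|_{s,p}+\|\delta Q_0\|_\infty$. This gives the Lipschitz bound.

The norm $\|\delta Q_0\|_\infty$ enters only through the factor $|\delta Q|$ in \eqref{eq:point}. If $|\delta z_0|_{s,p}\to0$, this factor stays bounded and tends to zero in measure. The functions it multiplies converge in their weighted $L^p(L^q)$-spaces. Dominated convergence gives the continuity. The pressure is estimated in the same way from \eqref{eq:withp}.
\end{proof}

By Lemma~\ref{lem:ref}, the same $T$ can be used for all data near a given $z_0$ in $Z^s_{qp}$ that satisfy a common $L^\infty$-bound. For $s>s_c$ that bound is automatic.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
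Existence, uniqueness and dependence on the data follow from Proposition~\ref{prop:local}. The continuity of $z$ and the bound on $Q$ follow from (Z3) and Lemma~\ref{lem:emb}. We obtain the maximal solution by restarting with $s=2-2/p$.

It remains to prove the regularity for $t>0$. Suppose that a datum belongs to the spaces of two admissible triples with $s>0$. Then the iterates $\Phi^k(0)$ are the same for both triples if $T$ is small. Indeed, both solution spaces embed into one with smaller $p$, $q$ and $s>0$, in which the linear problem is uniquely solvable by Proposition~\ref{prop:nonaut}. So the two solutions agree.

Fix $t_0\in(0,t_+)$ and center the chart at the position at time $t_0$. Near $t_0$, the function $z$ is continuous in $Z^{2-2/p}_{qp}$. Since $2-2/p-3/q>-1$, (Z2) shows that this space embeds into $Z^{s_1}_{q_12}$ for some $q_1>3$ and some small $s_1>0$. Restarting shortly before $t_0$ with the triple $(2,q_1,s_1)$ gives $z\in\bM^{2,q_1}$ near $t_0$. Next, $Z^1_{q_12}\subset Z^{s_2}_{\tilde q\tilde p}$ for all $\tilde q\ge q_1$, all $\tilde p$ and small $s_2>0$. A second restart gives $z\in\bM^{\tilde p,\tilde q}$ near $t_0$.
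\end{proof}

\section{Global strong well-posedness and convergence to equilibrium}\label{sec:global}

Let $(0,z_*)$, with $z_*=(0,Q_*,0)$, be an equilibrium of energy $\rE_*$. We first record the smoothing property of the flow near it.

\begin{lem}\label{lem:flow}
Let $(p,q,s)$ be admissible, $M>\|Q_*\|_\infty$ and $\tilde p,\tilde q\in(1,\infty)$. Consider data near $(0,z_*)$ in $\R^6\times Z^s_{qp}$ with $\|Q_0\|_\infty\le M$, and with $\zeta_0=0$ if $s\le0$. Then the solution exists on $[0,2]$. The continuity and Lipschitz statements of Proposition~\ref{prop:local} hold for $\zeta\in C([0,2])$, for $z\in\E_1\cap\bM^{\tilde p,\tilde q}(1,2)$, and for the pressure in the corresponding norms.
\end{lem}

\begin{proof}
The solution with datum $(0,z_*)$ is constant. For each triple, Proposition~\ref{prop:local} provides a fixed time step near this datum, so finitely many steps reach $t=2$. We then perform the two restarts from the preceding proof at finitely many times in $(0,2)$. No change of chart is needed because $\zeta$ stays small. The solution map is thus a finite composition of maps from Proposition~\ref{prop:local}, traces and embeddings.
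\end{proof}

For two solutions, we define the distances
\[
d_0=|\delta\zeta|+|\delta\kappa|+\|\delta v\|_2+\|\delta Q\|_2,\qquad d_1=|\delta\zeta|+|\delta\kappa|+\|\delta v\|_{H^1}+\|\delta Q\|_{H^2}.
\]
We apply Lemma~\ref{lem:flow} with $(p,q,s)=(2,2,1)$ and $(\tilde p,\tilde q)=(4,2)$. Since $Z^{3/2}_{24}$ embeds compactly into $Z^1_{22}$, Ehrling's lemma gives $r_0,C_1>0$ such that
\begin{equation}\label{eq:step}
\sup_{[t,t+1]}d_1\le C_1d_1(t),\qquad d_1(t+1)\le\tfrac14d_1(t)+C_1d_0(t+1),
\end{equation}
whenever both solutions are within $d_1$-distance $r_0$ of $(0,z_*)$ at time $t$. Unless stated otherwise, the second solution is $(0,z_*)$.

We use the {\L}ojasiewicz-Simon inequality in the following form \cite{Si,Ch}. Let a functional $\cE$ on a Hilbert space be analytic near a critical point $x_*$, and let $\cE''(x_*)$ be Fredholm. Then there is $\theta\in(0,1/2]$ with
\begin{equation}\label{eq:LS}
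|\cE(x)-\cE(x_*)|^{1-\theta}\lesssim\|\cE'(x)\|\qquad\text{near }x_* .
\end{equation}
One can take $\theta=1/2$ if $x_*$ lies on a manifold of critical points of dimension $\dim\ker\cE''(x_*)$. This result applies to our $\cE$ on $\R^6\times H^1$. Indeed, $\cE$ is a continuous polynomial in $Q$ with coefficients analytic in $\zeta$, and its Hessian at $(0,Q_*)$ is a compact perturbation of the Riesz isomorphism.

\begin{lem}\label{lem:length}
Let $\sP_i=\int_\cF u\cdot\varphi_i+\sM\kappa\cdot e_i$. There are $r_1,\mu,c_0>0$ with the following property. If $d_1\le r_1$ on $[t_1,t_2]$, then $\cH=\rE-\rE_*-\mu\,\sP\cdot\sG$ and $\Upsilon=(\rD+|\sG|^2)^{1/2}$ satisfy
\begin{equation}\label{eq:lyap}
\cH'\le-c_0\Upsilon^2,\qquad|\cH|^{1-\theta}\lesssim\Upsilon
\end{equation}
on this interval, and
\begin{equation}\label{eq:length}
\int_{t_1}^{t_2}\bigl(|\zeta'|+\|\del_tQ\|_2\bigr)\rd t\lesssim|\cH(t_1)|^\theta+|\cH(t_2)|^\theta .
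\end{equation}
\end{lem}

\begin{proof}
The function $Q$ is bounded in $H^2$. Hence $\del_tQ=g$ and Proposition~\ref{prop:energy}(a) give
\[
|\zeta'|+\|\del_tQ\|_2+|\sP|\lesssim\rD^{1/2}.
\]
We test the momentum equation with $\varphi_i$. The boundary term cancels against Newton's laws, and so
\[
\sP_i'=-\int_\cF\Sigma:\nabla\varphi_i+O(\rE_\kin)=\sG_i+O(\rD^{1/2}).
\]
In the fixed domain, $\sG_i$ is the integral of a quadratic form in $\nabla Q$. Its coefficients are smooth in $(\zeta,y)$. They have compact support in $\cF_0$, since $\D(\varphi_i)=0$ near the boundary. An integration by parts therefore gives $|\sG'|\lesssim|\zeta'|+\|\del_tQ\|_2\lesssim\rD^{1/2}$. Thus
\[
\cH'\le-\rD-\mu|\sG|^2+C\mu\bigl(\rD^{1/2}|\sG|+\rD\bigr),
\]
which is the first inequality in \eqref{eq:lyap} if $\mu$ is small.

The quantity $\rE_\kin+|\sP||\sG|$ is bounded and at most $C\Upsilon^2$. Since $1-\theta\ge1/2$, the second inequality follows from \eqref{eq:LS} and Proposition~\ref{prop:energy}(b). Where $\cH\ne0$, the derivative of $\operatorname{sgn}(\cH)|\cH|^\theta$ is therefore at most $-\Upsilon/C$. On the interval where $\cH=0$, we have $\Upsilon=0$ almost everywhere. Integration gives \eqref{eq:length}.
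\end{proof}

\begin{lem}\label{lem:trap}
For every $r\in(0,r_1]$ there is $\delta_1>0$ with the following property. Suppose that $d_1(t_0)\le\delta_1$. Suppose also that $|\rE(t)-\rE_*|+\rE_\kin(t)\le\delta_1$ whenever $d_1\le r$ on $[t_0,t]$. Then $t_+=\infty$ and $d_1\le r$ on $[t_0,\infty)$. Moreover, the solution converges to an equilibrium as in Theorem~\ref{thm:global}(a).
\end{lem}

\begin{proof}
Let $r_2=\min\{r_0,r/C_1\}$ and $\delta_1\le\min\{r_2,1\}$. Assume that $d_1(t_0+j)\le r_2$ for $j=0,\dots,k$. By \eqref{eq:step}, the solution exists and satisfies $d_1\le r$ on $[t_0,t_0+k+1]$. On this interval $|\cH|\lesssim\delta_1^{1/2}$, so \eqref{eq:length} gives $d_0\lesssim\delta_1^{\theta/2}$, uniformly in $k$. For small $\delta_1$, \eqref{eq:step} then yields $d_1(t_0+k+1)\le r_2$. The first two claims follow by induction.

By \eqref{eq:length}, $(\zeta,Q)$ converges in $\R^6\times L^2$. By Lemma~\ref{lem:flow}, the orbit is relatively compact in $\R^6\times Z^1_{22}$. The energy converges, so by continuous dependence the solution starting at any limit point has constant energy. Hence every limit point is an equilibrium. In particular it has $v=0$ and $\kappa=0$, so there is only one. Lemma~\ref{lem:flow}, applied at this equilibrium, gives the convergence in the stronger norms.
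\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
(a) By Lemma~\ref{lem:flow}, $d_1(1)$ and $\rE(1)-\rE_*$ tend to zero with $\delta$. Let $r$ be small. As long as $d_1\le r$ on $[1,t]$, minimality and $H^2\subset L^\infty$ give
\begin{equation}\label{eq:min}
0\le\rE_\kin(t)\le\rE(t)-\rE_*\le\rE(1)-\rE_* .
\end{equation}
So Lemma~\ref{lem:trap} applies with $t_0=1$. If $r$ and $\delta$ are small, the bound in $Z^s_{qp}$ follows from Lemma~\ref{lem:flow}, used at time $0$ and at all times $t\ge1$.

(b) Near a nondegenerate minimum we have $f_B\ge f_B(Q_*)$, with equality only on the orbit. The volume of $\cF$ does not depend on $\zeta$, so $(0,Q_*)$ is a local minimizer of $\cE$. The Hessian of $\cE$ at this point is the form
\[
(\zeta,A)\mapsto\int|\nabla A|^2+f_B''(Q_*)A:A .
\]
Its kernel is the tangent space of the product of $\R^6$ with the orbit, and this product consists of critical points. Hence $\theta=1/2$, and \eqref{eq:lyap} gives $\cH'\le-2\eta_0|\cH|$ on $[1,\infty)$ for some $\eta_0>0$. Since $\cH$ is bounded, this forces $0\le\cH(t)\le\cH(1)e^{-2\eta_0(t-1)}$.

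Put $d_*=|z_0-z_*|_{s,p}+\|Q_0-Q_*\|_\infty$. Since $\cE'$, $\sP$ and $\sG$ vanish at the equilibrium, Lemma~\ref{lem:flow} gives $\cH(1)\lesssim d_1(1)^2\lesssim d_*^2$. As $\cH\to0$ and $\sP\to0$, the limit has energy $\rE_*$. Therefore $Q_\infty$ is a constant on the orbit. By \eqref{eq:min} and \eqref{eq:lyap}, we also have $\rE_\kin(t)\le\int_t^\infty\rD\lesssim\cH(t)$.

From now on, we measure distances from $(\zeta_\infty,z_\infty)$. The last bound and \eqref{eq:length} give $d_0(t)\lesssim d_*e^{-\eta_0t}$. The second inequality in \eqref{eq:step}, applied to the two equilibria, shows that their $d_1$-distance is at most $Cd_*$. Hence $d_1(1)\lesssim d_*$. Iterating \eqref{eq:step} yields $d_1(t)\lesssim d_*e^{-2\eta t}$ for some $\eta>0$. We apply the Lipschitz estimate of Lemma~\ref{lem:flow} at the times $0,1,2,\dots$ and sum. This gives the asserted bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
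By assumption, $\cE$ is bounded on $[t_1,t_+)$. Hence $\rE$ converges and $\kappa$ is bounded. Let $t_k\uparrow t_+$ and $0<s<\min\{\eps,1/3\}$. Along a subsequence, the positions converge to a position inside $\cO$. By (Z2) and compactness, we may also assume that $z(t_k)\to z_*$ in $Z^s_{32}$, in the chart centered there.

The triple $(2,3,s)$ is admissible with $s>s_c=0$. So Proposition~\ref{prop:local} continues the solution beyond $t_k$ by a time independent of $k$. Thus $t_+=\infty$. By continuous dependence, the solution starting at $z_*$ has constant energy, so $z_*$ is an equilibrium.

The sequence $(t_k)$ was arbitrary, so $\rE_\kin(t)\to0$. Moreover, $\rE(t)\to\rE_*$, and $d_1(t_k+1)\to0$ by Lemma~\ref{lem:flow}. Lemma~\ref{lem:trap}, with $t_0=t_k+1$ and $k$ large, completes the proof.
\end{proof}

\end{document}
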